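# Cancellation-Free Bounds on Violation of Quantum Mechanics in the $K^0$–$\bar K^0$ System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a sum rule for neutral kaons whose pure states can evolve into mixed states. It equates the excess of the $K_L\to\pi^+\pi^-$ rate over the squared interference amplitude to a strictly positive combination of all six decoherence parameters. CPT violation in the Hamiltonian and in the decay amplitudes drops out, so one measured number bounds every parameter with no assumption about cancellations. For the model of Ellis, Hagelin, Nanopoulos and Srednicki, published data give $\alpha<2.2\times10^{-17}$ GeV, $|\beta|<1.3\times10^{-19}$ GeV and $\gamma<1.6\times10^{-21}$ GeV at 90% C.L. These limits are about twice as strong as those of CPLEAR and need fewer theoretical assumptions. Three parameters of the six-parameter model are bounded about a hundred times more tightly than in earlier estimates. Combined with $\phi$-factory data, the result also halves the KLOE-2 limit on the completely positive one-parameter model.

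## 1. Introduction

Hawking suggested that quantum gravity may turn pure states into mixed states [1], and Page showed that this conflicts with CPT invariance [2]. Ellis, Hagelin, Nanopoulos and Srednicki (EHNS) [3] described the effect in a kaon beam by a positive $3\times3$ matrix. Strangeness conservation reduces its six entries to three, called $\alpha$, $\beta$ and $\gamma$.

Huet and Peskin [4,5] bounded $\beta$ and $\gamma$ by comparing the interference region of the beam with $K_L$ decays. They left $\alpha$ unconstrained. Because they used the semileptonic asymmetry, their bounds apply only to combinations of $\beta$ and $\gamma$ with CPT-violating decay amplitudes, and separate limits required the absence of cancellations.

Later analyses improved the numbers but kept restrictions of this kind. CPLEAR, using the formulae of [6] and no CPT violation of the ordinary kind, obtained the standard three-parameter limits [7]:

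$$\alpha<4.0\times10^{-17},\qquad|\beta|<2.3\times10^{-19},\qquad\gamma<3.7\times10^{-21}\ \text{GeV}.\tag{1}$$

Benatti and Floreanini [8] estimated five of the six general parameters, neglecting CPT violation in decays. KLOE-2 [9] found $\gamma<1.8\times10^{-21}$ GeV for the one-parameter model $\alpha=\gamma$, $\beta=0$.

We remove the assumption about cancellations, treat all six parameters, and strengthen the limits. The comparison of an interference amplitude with a $K_L$ rate goes back to Eberhard and Carithers *et al.* [10]. It was used in [4,7] and, for one parameter, in [11]. Positivity was imposed numerically in [7]. The new point is that the comparison is positive definite in all the parameters at once, provided the amplitude is measured later than $3.6$ $K_S$ lifetimes. CPLEAR's published dependence on the $K_S$ lifetime shows that its final measurement meets this condition.

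## 2. General formalism

### 2.1 Quantum-mechanical evolution

Let $K_+$ be the normalized state that decays to $\pi^+\pi^-$, and $K_-$ the orthogonal state, which does not. We evolve the decay operator rather than the beam. The decay rate is then proportional to ${\rm tr}[\rho(0)\,\mathcal O(\tau)]$, with $\mathcal O(0)=|K_+\rangle\langle K_+|$.

The states $K_\pm$ differ from the CP eigenstates by the amplitude ratio $Y={\rm Re}(B_0/A_0)+\epsilon'$ of [5]. We assume that $Y$ and the CP and CPT impurities of $H=M-i\Gamma/2$ are of order $\epsilon\sim10^{-3}$. We assume no relation among them. In particular, $K^0,\bar K^0=(K_+\pm K_-)/\sqrt2+O(\epsilon)$.

We write $\Delta\Gamma=\Gamma_S-\Gamma_L$, $\bar\Gamma=(\Gamma_S+\Gamma_L)/2$, $\tau_S=1/\Gamma_S$, and

$$s_0=\tfrac12\Delta\Gamma-i\Delta m=|d|\,e^{-i\phi_{SW}}.$$

In quantum mechanics $\mathcal O(\tau)=e^{iH^\dagger\tau}\mathcal O(0)e^{-iH\tau}$ has rank one, whatever $H$ and $Y$ are. Its determinant therefore responds only to loss of coherence.

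### 2.2 Generalized time evolution

Conservation of probability and non-decreasing entropy allow one extra term in the equation for the Bloch vector [3,4], namely $\dot\rho^i\supset-2h_{ij}\rho^j$. In the notation of [8],

$$h=\begin{pmatrix}a&b&c\\ b&\alpha&\beta\\ c&\beta&\gamma\end{pmatrix}\ge0.\tag{2}$$

The EHNS model has $a=b=c=0$. We do not assume complete positivity. The observed persistence of $K_S$–$K_L$ oscillations gives $h\lesssim10^{-2}\Delta\Gamma$ [7,8].

Since $h$ is symmetric, it acts on $\mathcal O$ as it does on $\rho$. Orient the axes so that $\mathcal O_{+-}=(\mathcal O^1+i\mathcal O^2)/2$, and absorb $\gamma$ into $\Gamma_S$ and $\Gamma_L$. Then

$$\begin{aligned}
\dot{\mathcal O}_{++}&=-\Gamma_S\mathcal O_{++}+2{\rm Re}[(k-C)^*\mathcal O_{+-}]+\gamma\,\mathcal O_{--},\\
\dot{\mathcal O}_{+-}&=(g-C)\mathcal O_{++}-(\bar\Gamma+\lambda+i\Delta m)\mathcal O_{+-}+\mu\,\mathcal O_{+-}^*+(k+C)\mathcal O_{--},\\
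\dot{\mathcal O}_{--}&=\gamma\,\mathcal O_{++}+2{\rm Re}[(g+C)^*\mathcal O_{+-}]-\Gamma_L\mathcal O_{--},
\end{aligned}\tag{3}$$

where

$$C=c+i\beta,\qquad\lambda=a+\alpha-\gamma,\qquad\mu=\alpha-a-2ib.$$

The numbers $g=-iH_{+-}$ and $k=iH_{-+}^*$ are arbitrary, of order $\epsilon\Delta\Gamma$. All the relevant CP and CPT violation of the ordinary kind is contained in them.

The sizes of $\gamma$ and $C$ follow from positivity. The long-lived state $\rho_L$, with unit trace, has $(\rho_L)_{++}=R_L\simeq5\times10^{-6}$, the ratio of the $K_L$ and $K_S$ widths into $\pi^+\pi^-$. Hence $|(\rho_L)_{+-}|\le\sqrt{R_L}$. The $++$ component of its eigenvalue equation gives

$$\gamma(1-R_L)\le\Gamma_SR_L+2(|g|+|C|)\sqrt{R_L}.$$

Also $|C|^2\le(a+\alpha)\gamma$ by (2). Together these give $\gamma=O(\epsilon^2)\Delta\Gamma$ and $C=O(\epsilon)\Delta\Gamma$, so we may set $\lambda=a+\alpha$.

We can now drop the last two terms of the first line of (3) and the last term of the second line. In each exponential mode they only generate components smaller than the leading one by a factor $\epsilon$ or less. What remains is $\mathcal O_{++}=e^{-\Gamma_S\tau}$ and, for $z=\mathcal O_{+-}/\mathcal O_{++}$ and $r=\mathcal O_{--}/\mathcal O_{++}$,

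$$\dot z=sz+\mu z^*+g-C,\qquad \dot r=\Delta\Gamma\,r+2{\rm Re}[(g+C)^*z]+\gamma.\tag{4}$$

Here $s=s_0-\lambda$ and $z(0)=r(0)=0$.

The scaled determinant $m=r-|z|^2$ obeys an equation from which $g$ has disappeared:

$$\dot m=\Delta\Gamma\,m+Q(z),\tag{5}$$

$$Q(z)=\gamma+4{\rm Re}(C^*z)+2\lambda|z|^2-2{\rm Re}(\mu z^{*2})=n^Th\,n\ge0,\tag{6}$$

with $n=(2{\rm Re}\,z,\ 2{\rm Im}\,z,\ 1)$. The inequality $Q\ge0$ is the familiar positivity condition on a generator [12].

To first order in $\mu/\Delta m$, the solution for $z$ is

$$z=u(e^{s\tau}-1)+v(e^{s^*\tau}-1),\qquad v=\frac{\mu u^*}{2i\Delta m},\tag{7}$$

where $u$ is fixed by $g-C$. An initial $K^0$ or $\bar K^0$ decays at a rate proportional to $e^{-\Gamma_S\tau}(1+r\pm2{\rm Re}\,z)$, that is,

$$e^{-\Gamma_S\tau}+R_Le^{-\Gamma_L\tau}\pm2|\eta|\,e^{-(\bar\Gamma+\lambda)\tau}\cos(\Delta m\,\tau-\phi_{+-}).\tag{8}$$

In this expression

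$$\eta=|\eta|e^{i\phi_{+-}}=u+v^*,\qquad R_L=\lim_{\tau\to\infty}e^{-\Delta\Gamma\tau}r.$$

Each coefficient in (8) is correct up to relative terms of order $\epsilon$.

### 2.3 A positive sum rule

Define the average

$$\zeta=\Delta\Gamma\int_0^\infty e^{-\Delta\Gamma\tau}z(\tau)\,d\tau.$$

Averaging the two equations (4) with this weight gives

$$g-C=(\Delta\Gamma-s)\zeta-\mu\zeta^*,\qquad\Delta\Gamma R_L=\gamma+2{\rm Re}[(g+C)^*\zeta].$$

Eliminating $g$, and using $2{\rm Re}(\Delta\Gamma-s)=\Delta\Gamma+2\lambda$, we obtain

$$\Delta\Gamma\,(R_L-|\zeta|^2)=Q(\zeta).\tag{9}$$

It remains to express $\zeta$ through the measured $\eta$. Set

$$\psi=2\phi_{SW}-\phi_{+-},\qquad\tau_0=\frac{\Delta\Gamma}{|d|^2},\qquad\tau_\mu=\frac{\sin\psi}{\Delta m}.$$

From (7) and $\Delta\Gamma-s=s_0^*+\lambda$, to first order,

$$\zeta=\frac{us}{\Delta\Gamma-s}+\frac{vs^*}{\Delta\Gamma-s^*}=u\,e^{-2i\phi_{SW}}\Big[1-\lambda\tau_0+\frac{\mu e^{2i\psi}}{2i\Delta m}\Big],\qquad\eta=u\Big[1+\frac{i\mu^*}{2\Delta m}\Big].$$

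Therefore

$$\frac{|\zeta|^2}{|\eta|^2}=1-2\lambda\tau_0+2\tau_\mu{\rm Re}(\mu e^{i\psi}).\tag{10}$$

The interference amplitude at time $\tau$ is $|\eta|e^{-\lambda\tau}$. We define its deficit relative to the $K_L$ rate by

$$D(\tau)=\Delta\Gamma\,\big(R_L-|\eta|^2e^{-2\lambda\tau}\big).$$

Equations (9) and (10) give our central result:

$$\boxed{\,D(\tau)=Q\big(|\eta|e^{-i\psi}\big)+2\Delta\Gamma|\eta|^2\Big[\lambda(\tau-\tau_0)+\tau_\mu{\rm Re}(\mu e^{i\psi})\Big]\,}\tag{11}$$

The neglected terms in $D/(\Delta\Gamma R_L)$ are of order $\epsilon$ and $(\lambda\tau)^2$. They amount to a few times $10^{-3}$, against an experimental error of $3\times10^{-2}$. If only $\beta$ and $\gamma$ are kept, (11) reduces to Eq. (4.3) of [4], up to the sign convention for $\beta$.

The right side of (11) is linear in $h$. With $t=\tau-\tau_0$ and $\nu=2(\cos\psi,-\sin\psi)^T$, it reads $D={\rm tr}(hG)$, where

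$$G=\begin{pmatrix}|\eta|^2(W+\nu\nu^T)&|\eta|\nu\\|\eta|\nu^T&1\end{pmatrix},\qquad
W=2\Delta\Gamma\begin{pmatrix}t-\tau_\mu\cos\psi&\tau_\mu\sin\psi\\\tau_\mu\sin\psi&t+\tau_\mu\cos\psi\end{pmatrix}.\tag{12}$$

The Schur complement of the lower right entry of $G$ is $|\eta|^2W$, and the eigenvalues of $W$ are $2\Delta\Gamma(t\pm\tau_\mu)$. So $G$ is positive definite exactly when $\tau>\tau_0+|\tau_\mu|$.

The measured values $\Delta m\,\tau_S=0.474$, $\Delta\Gamma\tau_S=0.998$ and $\psi\simeq44^\circ$ give $\tau_0=2.11\,\tau_S$ and $\tau_\mu=1.47\,\tau_S$. The condition is thus $\tau>3.6\,\tau_S$. At earlier times, including $\tau=0$, the decoherence parameters can cancel against each other in $D$. At later times they cannot.

When $G>0$, every entry of $h$ is bounded by $D$:

$$|h_{ij}|\le\frac D2\Big[\,|(G^{-1})_{ij}|+\sqrt{(G^{-1})_{ii}(G^{-1})_{jj}}\,\Big].\tag{13}$$

To prove this, note that $h'=G^{1/2}hG^{1/2}$ is positive and has trace $D$. Let $f_i$ be the $i$-th column of $G^{-1/2}$. Then $h_{ij}={\rm tr}(h'S)$ with $S=(f_if_j^T+f_jf_i^T)/2$. The extreme eigenvalues of $S$ are $(f_i\!\cdot\!f_j\pm|f_i||f_j|)/2$, which gives (13). Equality holds when $h'$ is proportional to the projector on the appropriate eigenvector. No stronger bound therefore follows from $D$ and (2) alone.

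For the EHNS model, (13) applies with the lower right $2\times2$ block of $G$. Its parameters are defined in the CP basis, but this makes no difference. A real $Y$ shifts only the first component of $n$, on which $Q$ does not depend when $a=b=c=0$. The imaginary part ${\rm Im}\,Y={\rm Im}\,\epsilon'$ is negligible. In the six-parameter model, $h$ is understood in the basis $K_\pm$.

## 3. Experimental constraints on $\alpha$, $\beta$ and $\gamma$

### 3.1 The time at which CPLEAR measures $\eta$

The final CPLEAR analysis [13] fitted the asymmetry between $\bar K^0$ and $K^0$ decays, with a free relative normalization, to

$$A(\tau)=-\frac{2|\hat\eta|\,e^{\Delta\Gamma\tau/2}\cos\theta}{1+|\hat\eta|^2e^{\Delta\Gamma\tau}},\qquad\theta=\Delta m\,\tau-\phi_{+-}.\tag{14}$$

With $\tau_S$ in units of $10^{-10}$ s, the result is [13,14]

$$|\hat\eta|=\big[2.264\pm0.023\pm0.026+9.1\,(\tau_S-0.8934)\big]\times10^{-3}.\tag{15}$$

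The true asymmetry, from (8), differs from (14) in two ways.

First, $|\hat\eta|$ is replaced by $|\eta|e^{-\lambda\tau}$. In (14) this is the same as lowering $\Delta\Gamma/2$ by $\lambda$, and (15) tells us how the fit responds to that. It returns $|\eta|e^{-\lambda\tau_*}$, with

$$\tau_*=2\tau_S^2\,\frac{d\ln|\hat\eta|}{d\tau_S}=7.18\,\tau_S.\tag{16}$$

This exceeds $3.6\,\tau_S$, and it required no model of the detector. From now on $D$ means $D(\tau_*)$.

Second, the asymmetry is multiplied by

$$1-\frac{D(\tau)}{\Delta\Gamma R_L}\,\frac{X}{1+X},\qquad X=R_Le^{\Delta\Gamma\tau}.$$

This factor matters only for $\tau\gtrsim10\,\tau_S$, whereas CPLEAR's statistical weight lies mainly at earlier times [7]. We estimate its effect from a linearized least-squares fit with constant acceptance on $\tau_S<\tau<T$.

Weight each time by the square root of the number of decays. The templates for the normalization, the modulus, the phase and the extra factor are then

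$$u_0=e^{-\Gamma_S\tau/2}\sqrt{1+X},\quad u_1=\frac{(1-X)\cos\theta}{(1+X)^{3/2}},\quad u_2=\frac{\sin\theta}{\sqrt{1+X}},\quad u_3=\frac{X\cos\theta}{(1+X)^{3/2}}.$$

Let $u_\perp$ be the part of $u_1$ orthogonal to $u_0$ and $u_2$. The measured quantity $\hat D=\Delta\Gamma(R_L-|\hat\eta|^2)$ is

$$\hat D=(1+2I_0)D+4I_1\Delta\Gamma|\eta|^2\lambda,\qquad I_j=\frac{\int u_\perp u_3\,(\tau-\tau_*)^j\,d\tau}{\int u_\perp u_1\,d\tau}.\tag{17}$$

Summing over bins of width $\tau_S$ gives the following values.

| $T/\tau_S$ | $I_0$ | $I_1/\tau_S$ | $\tau_*/\tau_S$ predicted by this model |
|---|---|---|---|
| 10 | $+0.02$ | $+0.04$ | 7.5 |
| 20 | $-0.025$ | $-0.31$ | 7.8 |

The last column is $\int\tau\,u_\perp u_1\,d\tau\big/\int u_\perp u_1\,d\tau$. It agrees with (16) to better than 10%.

For $T=10\,\tau_S$ the correction would strengthen our limits. We adopt the unfavourable case $T=20\,\tau_S$, in which late decays suffer no loss of acceptance and no background.

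At $\tau=\tau_*$,

$$W=\begin{pmatrix}8.02&2.03\\2.03&12.23\end{pmatrix}.\tag{18}$$

Hence $\lambda|\eta|^2\le D/7.2$ in general, and $\lambda|\eta|^2\le D/12.2$ in the EHNS model. Equation (17) then gives

$$\hat D\ge0.78\,D\ \ \text{(six parameters)},\qquad\hat D\ge0.85\,D\ \ \text{(EHNS)}.\tag{19}$$

These two factors are estimates of an experimental response. Unlike (11) and (13), they are not consequences of the evolution equation alone.

### 3.2 Limits

We take $\tau_S=(0.89562\pm0.00052)\times10^{-10}$ s from KLOE [15]. It was measured with tagged $K_S$ and does not rely on interference. Then (15) gives

$$|\hat\eta|=(2.284\pm0.035)\times10^{-3}.$$

The branching-ratio fit of [14] gives

$$\sqrt{R_L}=(2.226\pm0.007)\times10^{-3}.$$

The separate KTeV, KLOE and NA48 values are $2.228(10)$, $2.219(13)$ and $2.223(12)$, in the same units [16]. With $\Delta\Gamma=7.34\times10^{-15}$ GeV,

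$$\hat D=(-1.92\pm1.20)\times10^{-21}\ \text{GeV}.\tag{20}$$

A Gaussian likelihood with a flat prior on $\hat D\ge0$ gives $\hat D<1.13\times10^{-21}$ GeV at 90% C.L. By (19), $D<1.33\times10^{-21}$ GeV in the EHNS model and $D<1.45\times10^{-21}$ GeV in general.

To apply (13), we use

$$G^{-1}=\begin{pmatrix}W^{-1}/|\eta|^2&-W^{-1}\nu/|\eta|\\-\nu^TW^{-1}/|\eta|&1+\nu^TW^{-1}\nu\end{pmatrix},\qquad\nu=\begin{pmatrix}1.44\\-1.39\end{pmatrix},$$

and the analogous $2\times2$ inverse for the EHNS model. The limits below are in GeV. Within each model they hold simultaneously.

**EHNS model**

| Parameter | Bound (13) | This work | CPLEAR [7] |
|---|---|---|---|
| $\alpha$ | $0.082\,D/R_L$ | $<2.2\times10^{-17}$ | $<4.0\times10^{-17}$ |
| $\lvert\beta\rvert$ | $0.211\,D/\sqrt{R_L}$ | $<1.3\times10^{-19}$ | $<2.3\times10^{-19}$ |
| $\gamma$ | $1.16\,D$ | $<1.6\times10^{-21}$ | $<3.7\times10^{-21}$ |

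**Six-parameter model**

| Parameter | Bound (13) | This work | Estimate of [8] |
|---|---|---|---|
| $a$ | $0.130\,D/R_L$ | $<3.8\times10^{-17}$ | $(2.5\pm2.6)\times10^{-17}$ |
| $\alpha$ | $0.085\,D/R_L$ | $<2.5\times10^{-17}$ | $(1.8\pm4.4)\times10^{-17}$ |
| $\lvert b\rvert$ | $0.064\,D/R_L$ | $<1.9\times10^{-17}$ | none |
| $\lvert c\rvert$ | $0.331\,D/\sqrt{R_L}$ | $<2.2\times10^{-19}$ | $(0.7\pm1.2)\times10^{-17}$ |
| $\lvert\beta\rvert$ | $0.255\,D/\sqrt{R_L}$ | $<1.7\times10^{-19}$ | $(-0.7\pm1.3)\times10^{-17}$ |
| $\gamma$ | $1.52\,D$ | $<2.2\times10^{-21}$ | $(0.1\pm22)\times10^{-20}$ |

No semileptonic asymmetry enters (20), and $\phi_{+-}$ is taken from experiment. The limits therefore survive CPT violation in mixing and in decay, as well as violation of the $\Delta S=\Delta Q$ rule. This removes the qualification attached to the bounds of [4,5].

Part of the numerical gain comes from (20) lying $1.6$ standard deviations below zero. With a vanishing central value, all the limits would be $1.74$ times larger. The EHNS limits would then be comparable to (1), and still free of the assumptions behind it.

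Two other choices of input have smaller effects. The overall fit value $\sqrt{R_L}=(2.232\pm0.011)\times10^{-3}$ [14] would loosen the limits by about 10%. The older regenerator result $|\eta|/\sqrt{R_L}=0.972\pm0.021$ [10] probes a different combination of the parameters, so we have not used it. Treating it as a measurement of $\hat D$ would loosen the limits by about 20%.

### 3.3 Dropping the entropy condition

The argument extends to a general completely positive evolution, which has nine parameters. Let the traceless Lindblad operators be

$$L_j=\begin{pmatrix}l_j&p_j\\q_j&-l_j\end{pmatrix},$$

and absorb the anticommutator terms into $H$. Evaluating $\sum_jL_j^\dagger\mathcal OL_j$ reproduces (3), with

$$\gamma=\sum|p_j|^2,\qquad\lambda=2\sum|l_j|^2,\qquad C=-\sum l_j^*p_j,\qquad\mu=\sum q_j^*p_j.$$

The only change is in the three terms that we dropped. There $\gamma$ becomes $w=\sum|q_j|^2$, and $C$ becomes $C'=-\sum l_jq_j^*$.

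The rate $w$ can be bounded separately. It gives a tagged $K_S$ beam a $K_-$ population $(w/\Gamma_S)(1-e^{-\Gamma_S\tau})$. Within two lifetimes, this population produces an apparent $K_S\to3\pi^0$ branching ratio

$$B(K_L\to3\pi^0)\,\frac{\Gamma_L}{\Gamma_S}\,(1+e^{-2})\,\frac{w}{\Gamma_S}=3.9\times10^{-4}\,\frac{w}{\Gamma_S}.$$

The experimental limit is $2.6\times10^{-8}$ [17]. We assume that these decays, which occur within 1.2 cm of the collision point, are accepted with at least half the signal efficiency. Then $w<10^{-18}$ GeV.

The Cauchy–Schwarz inequality gives $|C'|^2\le\lambda w/2$ and $|\mu|^2\le\gamma w$. The dropped terms thus remain negligible, and $\mu$ contributes negligibly to (11). Without $\mu$, we have $Q=\sum|p_j-2l_jz|^2$, which is of the form (6) with $h\ge0$ and $a=\alpha=\lambda/2$.

The six-parameter limits on $\gamma$, $c$ and $\beta$ therefore apply. The remaining parameters obey

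$$\lambda<2.9\times10^{-17},\qquad|\mu|<5\times10^{-20},\qquad|C'|<4\times10^{-18}\ \text{GeV}.$$

## 4. Tests of quantum mechanics at a $\phi$-factory

The same function $Q$ governs the antisymmetric kaon pair produced in $\phi$ decay. We take the two kaons to evolve independently, as in [4,8,9]. The projector on the initial state is half the difference between the identity and the swap operator. The double decay rate into $\pi^+\pi^-$ is therefore

$$\mathcal P(\tau_1,\tau_2)=\tfrac12\big[{\rm tr}\,\mathcal O(\tau_1)\,{\rm tr}\,\mathcal O(\tau_2)-{\rm tr}\,\mathcal O(\tau_1)\mathcal O(\tau_2)\big].$$

In the variables of Section 2, this becomes

$$\mathcal P=\tfrac12e^{-\Gamma_S(\tau_1+\tau_2)}\Big[|z(\tau_1)-z(\tau_2)|^2+m(\tau_1)+m(\tau_2)\Big],\tag{21}$$

where, by (5),

$$m(\tau)=\int_0^\tau e^{\Delta\Gamma(\tau-\tau')}Q(z(\tau'))\,d\tau'.$$

At equal times only the incoherent part survives, and

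$$\int_0^\infty\mathcal P(\tau,\tau)\,d\tau=\frac1{2\bar\Gamma}\int_0^\infty e^{-2\Gamma_S\tau}\,Q(z(\tau))\,d\tau.\tag{22}$$

This is a second positive sum rule. A non-negative quadratic polynomial on the plane that is not identically zero can vanish at most on a line, and the spiral (7) lies on no line. Hence (22) vanishes only if $h=0$. No combination of the six parameters can escape this single channel.

KLOE-2 fitted the $\pi^+\pi^-\pi^+\pi^-$ distribution for $\alpha=\gamma$, $\beta=0$ and found [9]

$$\gamma=(0.13\pm0.94\pm0.42)\times10^{-21}\ \text{GeV}.$$

In this model (11) gives $D=\gamma$. Equations (17) and (20), again with $T=20\,\tau_S$, then yield the independent value $\gamma=(-2.0\pm1.3)\times10^{-21}$ GeV. The weighted mean of the two is $(-0.7\pm0.8)\times10^{-21}$ GeV, so that

$$\gamma<0.95\times10^{-21}\ \text{GeV}\qquad(90\%\ \text{C.L.}).\tag{23}$$

The same statistical prescription applied to KLOE-2 alone reproduces its published limit of $1.8\times10^{-21}$ GeV.

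Our analysis uses published fit results, not the underlying events. A direct fit of (8) to the CPLEAR data would replace the estimate (19). A fit of (21) to the KLOE data would extend the combination (23) to all six parameters.

## References

1. S. W. Hawking, Commun. Math. Phys. **87**, 395 (1982).
2. D. N. Page, Gen. Rel. Grav. **14**, 299 (1982).
3. J. Ellis, J. S. Hagelin, D. V. Nanopoulos and M. Srednicki, Nucl. Phys. **B241**, 381 (1984).
4. P. Huet and M. E. Peskin, Nucl. Phys. **B434**, 3 (1995), hep-ph/9403257.
5. P. Huet, *Testing Violation of CPT and Quantum Mechanics in the $K_0$–$\bar K_0$ System*, SLAC-PUB-6491 (1994).
6. J. Ellis, J. L. Lopez, N. E. Mavromatos and D. V. Nanopoulos, Phys. Rev. **D53**, 3846 (1996), hep-ph/9505340.
7. CPLEAR Collaboration, R. Adler *et al.*, with J. Ellis *et al.*, Phys. Lett. **B364**, 239 (1995), hep-ex/9511001.
8. F. Benatti and R. Floreanini, Phys. Lett. **B401**, 337 (1997); updated values in hep-ph/9912426, Eq. (4.15).
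9. KLOE-2 Collaboration, D. Babusci *et al.*, JHEP **04**, 059 (2022), arXiv:2111.04328.
10. P. H. Eberhard, CERN 72-1 (1972); W. C. Carithers *et al.*, Phys. Rev. **D14**, 290 (1976), as quoted in [4].
11. M. Fidecaro and H.-J. Gerber, hep-ph/0506136, Sec. 4.7.
12. A. Kossakowski, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astron. Phys. **20**, 1021 (1972).
13. CPLEAR Collaboration, A. Apostolakis *et al.*, Phys. Lett. **B458**, 545 (1999); Eur. Phys. J. **C18**, 41 (2000).
14. Particle Data Group, *Review of Particle Physics*, $K_L^0$ listings and the review "CP Violation in $K_L^0$ Decays".
15. KLOE Collaboration, F. Ambrosino *et al.*, Eur. Phys. J. **C71**, 1604 (2011).
16. KTeV Collaboration, hep-ex/0406002; KLOE Collaboration, Phys. Lett. **B638**, 140 (2006); NA48 Collaboration, hep-ex/0611052.
17. KLOE-2 Collaboration, D. Babusci *et al.*, Phys. Lett. **B723**, 54 (2013), arXiv:1301.7623.
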